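\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}[2]{\|#1\|_{(#2)}}

\begin{document}

\title{A Short Proof of $L^p$ Solvability for Super-parabolic
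Backward Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Du, Qiu and Tang on semi-linear
super-parabolic backward stochastic partial differential equations in the
spaces $H^n_p(\bR^d)$, for all $p\in(1,2]$ and $n\in\bR$. A random
translation makes the gradient of the solution part of the martingale
integrand. The theorem then follows from one estimate for the heat equation,
which we prove with the Burkholder--Davis--Gundy inequality and the
one-dimensional maximal theorem.
\end{abstract}

\section{Introduction}

Backward stochastic partial differential equations (BSPDEs) are the
infinite-dimensional counterpart of the backward stochastic differential
equations (BSDEs) of Pardoux and Peng \cite{PP90}. They occur as adjoint
equations in control under partial observation \cite{Ben}, and as
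Hamilton--Jacobi--Bellman equations when the controlled system has random
coefficients \cite{Peng}. Our subject is the Cauchy problem
\begin{equation}\label{bspde}
\left\{\begin{aligned}
-du&=\big[\cL u+\cM^kv^k+F(u,v,t,x)\big]\,dt-v^k\,dW^k_t
   &&\text{on }[0,T]\times\bR^d,\\
u(T)&=G&&\text{on }\bR^d,
\end{aligned}\right.
\end{equation}
where $\cL u=a^{ij}(t,x)u_{x^ix^j}$ and
$\cM^kv^k=\sigma^{ik}(t,x)v^k_{x^i}$. Repeated indices are summed, and all
coefficients and data are random.

For the $L^2$ theory of \eqref{bspde} see \cite{HP,Zhou,DM}. Du, Qiu and Tang
\cite[Theorem 5.5]{DQT} proved that, for $1<p\le2$ and any real $n$, a free
term in $H^n_p$ and a terminal value in $H^{n+1}_p$ produce a unique solution
$(u,v)$ in $H^{n+2}_p\times H^{n+1}_p$. Later work treats degenerate
equations with $p\ge2$ \cite{DTZ}, evolution equations in UMD spaces
\cite{LvN}, and Schauder estimates \cite{LTY}. We know of no second proof of
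the theorem of \cite{DQT}.

The original proof has three inputs. The first is Krylov's solvability theory
for forward equations with gradient noise \cite{Kr99}, which rests on the
parabolic Calder\'on--Zygmund estimate and on his parabolic Littlewood--Paley
inequality \cite{Kr94}. The second is the $L^2$ theory of BSPDEs. The third
is a theory of Banach space-valued BSDEs, including an interpolation
inequality for $v$. They are combined through three duality arguments. The
maximal regularity theorem of van Neerven, Veraar and Weis \cite{NVW} can
replace the Littlewood--Paley inequality there, but leaves the rest in place.

We prove the same theorem without quoting any of these results. The main
observation is the following. Suppose that $a$ and $\sigma$ do not depend on
$x$, and translate $u$ by $\int\sigma\,dW+\int\beta\,dW'$, where $W'$ is an
independent Brownian motion. For a suitable matrix $\beta$, the translated
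field solves the backward stochastic \emph{heat} equation, and its martingale
integrand is the translate of
\[
(v+\sigma^*u_x,\ \beta u_x).
\]
Super-parabolicity allows $\beta$ to be invertible. Hence a bound for the
gradient of this integrand controls both $v_x$ and $u_{xx}$, and no separate
estimate of second derivatives is needed. That bound follows by duality from
the parabolic Littlewood--Paley inequality, which we prove in less than a
page. The remaining steps are soft. Since $p\le2$, the space $H^n_p$ embeds
in a Hilbert space, so stochastic calculus in Banach spaces is not needed.
A large damping parameter absorbs all lower order terms, and existence starts
from explicit solutions with separated variables.

Several ingredients are borrowed. Translation by an auxiliary Brownian motion
is Krylov's device for forward equations \cite[Theorem 4.10]{Kr99}. There,
and in \cite[Proposition 5.4]{DQT}, the extra stochastic integral is removed
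by conditioning, whereas we keep it and read off $u_{xx}$ from it. That a
gradient appears as a martingale integrand is familiar from Feynman--Kac
formulas \cite{PP92,Tang}. Translation by $\int\sigma\,dW$ followed by
duality is used in the proof of \cite[Theorem 5.2]{DQT} to bound the gradient
of $v+\sigma^*u_x$, after $u_{xx}$ has been estimated by other means. Our
proof of the Littlewood--Paley inequality joins Meyer's martingale argument
\cite{Meyer} (see also \cite{BBL}) to a duality with the maximal function in
time, which is also used in \cite[Section 3]{NVW}. A comparison of two
Gaussian kernels links the two, and takes the place of the
$H^\infty$-calculus and $R$-boundedness in \cite{NVW}. Freezing of
coefficients, damping and the method of continuity are classical.

Section 2 fixes the notation, and Section 3 describes the space of solutions.
Section 4 contains the estimate for the heat equation. In Section 5 we treat
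space-invariant coefficients and then prove the main result, Theorem
\ref{main}. Section 6 comments on the notion of solution. The supplementary
results of \cite[Section 6]{DQT} are not discussed.

\section{Preliminaries}

Fix $T>0$, $n\in\bR$ and $p\in(1,2]$, and put $q=p/(p-1)\ge2$. Let $W$ be an
$m$-dimensional Brownian motion, $(\sF_t)$ its augmented natural filtration,
and $\sP$ the predictable $\sigma$-algebra. We write $(\cdot,\cdot)$ for the
pairing of distributions and functions on $\bR^d$, and $w_x$, $w_{xx}$ for
the gradient and the Hessian. The Bessel potential space $H^s_p$ has the norm
$\|w\|_{s,p}=\|(1-\Delta)^{s/2}w\|_p$. We set
\[
\bH^s_p=L^p(\Omega\times[0,T],\sP;H^s_p),\qquad
\bL^s_p=L^p(\Omega,\sF_T;H^s_p),\qquad
\nn{\cdot}{s}=\|\cdot\|_{\bH^s_p},
\]
with the same symbols for vector-valued functions. A process is
\emph{elementary} if it is a finite sum of terms
$\xi\one_{(t_1,t_2]}(t)\phi(x)$, with $\xi$ bounded and
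$\sF_{t_1}$-measurable and $\phi\in C_c^\infty$. Elementary processes are
dense in $\bH^s_p$ and in $\bH^s_q$.

As in \cite{Kr99,DQT}, the space $B^{|n|+\gamma}$ consists of the bounded
continuous functions if $n=0$, and equals $C^{|n|-1,1}(\bR^d)$ if $n$ is a
nonzero integer; in these cases $\gamma=0$. For other $n$ it is the H\"older
space $C^{|n|+\gamma}(\bR^d)$, where $\gamma\in(0,1)$ is fixed and
$|n|+\gamma$ is not an integer. The dependence of constants on $m$ and
$\gamma$ is not displayed.

We use the following textbook facts about function spaces
\cite{BL,Tr83,Tr92}.
\begin{itemize}
\item[(a)] For every exponent in $(1,\infty)$, the Bessel potential spaces
form a complex interpolation scale, and are the Sobolev spaces when
$s=0,1,2,\dots$. Translations act isometrically and dilations act
isomorphically. The dual of $H^s_p$ is $H^{-s}_q$. The norm $\|w\|_{s,p}$
increases with $s$, and $\|w\|_{s+1,p}$ is equivalent to
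$\|w\|_{s,p}+\|w_x\|_{s,p}$.
\item[(b)] Since $p\le2$, the space $H^n_p$ embeds in the Hilbert space
$H_2^{n-d}$, and $H^{n+1}_p$ embeds in the Besov space $B^{n+2-2/p}_{p,p}$.
\item[(c)] $\|bw\|_{n,p}\le C(n,d,p)\|b\|_{B^{|n|+\gamma}}\|w\|_{n,p}$. This
is what gives a meaning to the products in \eqref{bspde}.
\end{itemize}
We also use the Hardy--Littlewood maximal theorem on the line, martingale
representation in $L^2$, and It\^o's formula in Hilbert spaces \cite{DZ}.
Finally, ``BDG'' refers to the inequalities of Burkholder--Davis--Gundy and
Doob: for $1<r<\infty$ and a continuous Hilbert space-valued martingale $M$
with $M_0=0$, the quantities $E|M_T|^r$, $E\sup_{t\le T}|M_t|^r$ and
$E\langle M\rangle_T^{r/2}$ are comparable, with constants depending only on
$r$ (see \cite{MR}).

The next lemma is a continuous form of the usual localization principle
(compare \cite[Section 2.4.7]{Tr92}).

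\begin{lem}\label{local}
Let $s\in\bR$, $0\ne\zeta\in C_c^\infty$ and $\zeta^y=\zeta(\cdot-y)$. There
is $C=C(s,d,p,\zeta)$ such that
\[
C^{-1}\|w\|_{s,p}^p\le\int_{\bR^d}\|\zeta^yw\|_{s,p}^p\,dy
\le C\|w\|_{s,p}^p,\qquad w\in H^s_p.
\]
\end{lem}

\begin{proof}
Put $(Qw)(y)=\zeta^yw$ and $Q^*\Theta=\int\zeta^y\Theta(y)\,dy$. For
$s=0,1,2,\dots$, the Leibniz rule, Fubini's theorem and H\"older's inequality
show that $Q:H^s_p\to L^p(\bR^d;H^s_p)$ and $Q^*:L^p(\bR^d;H^s_p)\to H^s_p$
are bounded, and likewise with $q$ in place of $p$. The two maps are adjoint
to each other. So they are bounded for negative integers $s$ by duality, and
for all $s$ by interpolation. It remains to note that
$Q^*Qw=\|\zeta\|_2^2\,w$.
\end{proof}

\section{The space of solutions}

We recall \cite[Definition 4.1]{DQT}.

\begin{defn}\label{space}
A predictable distribution-valued process $u$ belongs to $\sH^{n+2}_p$ if
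$u\in\bH^{n+2}_p$, $u(T)\in L^p(\Omega,\sF_T;B^{n+2-2/p}_{p,p})$, and there
is $(h,v)\in\bH^n_p\times\bH^{n+1}_p$ such that for each
$\phi\in C_c^\infty$, almost surely,
\begin{equation}\label{ito}
(u(t),\phi)=(u(T),\phi)+\int_t^T(h,\phi)\,ds-\int_t^T(v^k,\phi)\,dW^k_s,
\qquad 0\le t\le T,
\end{equation}
where $\int_0^\cdot(v^k,\phi)\,dW^k$ is a martingale. The norm is
\[
\|u\|_{\sH^{n+2}_p}=\nn{u_{xx}}{n}+\nn{h}{n}+\nn{v_x}{n}
+\|u(T)\|_{L^p(\Omega;B^{n+2-2/p}_{p,p})}.
\]
\end{defn}

The martingale property is implicit in \cite{DQT}; see Section 6. By the
uniqueness of semimartingale decompositions, $u$ determines $h$ and $v$. We
write $\bA u=h$ and $\bD u=v$. All terminal values below lie in
$\bL^{n+1}_p$, so we work in
\begin{gather*}
\sX^n=\{u\in\sH^{n+2}_p:\ u(T)\in\bL^{n+1}_p\},\\
\|u\|_{\sX^n}=\nn{u}{n+2}+\nn{\bD u}{n+1}+\nn{\bA u}{n}
+\|u(T)\|_{\bL^{n+1}_p}.
\end{gather*}
By (a) and (b), $\|u\|_{\sH^{n+2}_p}\le C\|u\|_{\sX^n}$.

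\begin{lem}\label{hilbert}
Let $K=H_2^{n-d}$. Each $u\in\sX^n$ is a continuous $K$-valued process which
satisfies $-du=\bA u\,dt-(\bD u)^k\,dW^k$ in $K$, and
\begin{equation}\label{Kbound}
E\sup_{t\le T}\|u(t)\|_K^p+E\Big(\int_0^T\|\bD u\|_K^2\,dt\Big)^{p/2}
\le C\|u\|_{\sX^n}^p.
\end{equation}
The space $\sX^n$ is complete.
\end{lem}

\begin{proof}
Let $h=\bA u$ and $v=\bD u$. By (b), $\xi=u(T)+\int_0^Th\,dt$ belongs to
$L^p(\Omega;K)$. Choose an orthonormal basis $(\phi_j)\subset C_c^\infty$ of
$K^*=H_2^{d-n}$. By \eqref{ito}, the martingale
$\int_0^\cdot(v^k,\phi_j)\,dW^k$ has terminal value $(\xi-E\xi,\phi_j)$.
Apply BDG to the vector formed by the first $N$ of these martingales, and let
$N\to\infty$. This gives
\[
E\Big(\int_0^T\|v\|_K^2\,dt\Big)^{p/2}\le CE\|\xi\|_K^p.
\]
Thus $u(T)+\int_t^Th\,ds-\int_t^Tv^k\,dW^k$ is a continuous $K$-valued
process. It is indistinguishable from $u$, by \eqref{ito} for a countable
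dense set of test functions. Another use of BDG gives \eqref{Kbound}.

If $(u_j)$ is Cauchy in $\sX^n$, then $u_j$, $\bD u_j$, $\bA u_j$ and
$u_j(T)$ converge in their respective spaces. By \eqref{Kbound}, $u_j$ and
the martingales $\int_0^\cdot(\bD u_j)^k\,dW^k$ also converge in
$L^p(\Omega;C([0,T];K))$. So \eqref{ito} passes to the limit.
\end{proof}

In particular, we may multiply an element of $\sX^n$ by $e^{\theta t}$ or by
a function in $C_c^\infty$, and $(1-\Delta)^{n/2}$ maps $\sX^n$ isometrically
onto $\sX^0$.

\section{The backward stochastic heat equation}

Fix $\lambda>0$ and put $P_t=e^{t\lambda\Delta/2}$. The constants in this
section depend only on $d$, $p$ and $\lambda$. We begin with Krylov's
inequality \cite{Kr94}.

\begin{lem}\label{LP}
Let $g$ be a finite sum of functions $\one_{(t_1,t_2]}(t)\phi(x)$ with
$\phi\in C_c^\infty$, and let
\[
\Gamma(t,x)=\int_{-\infty}^t|\nabla P_{t-s}g(s)(x)|^2\,ds.
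\]
Then $\|\Gamma\|_{L^{q/2}(\bR^{1+d})}\le C\|g\|_{L^q(\bR^{1+d})}^2$.
\end{lem}

\begin{proof}
Let $\ell\in(1,\infty]$ be the exponent conjugate to $q/2$.

\emph{Step 1.} We show that, for $\phi\in C_c^\infty$ and
$0\le\psi\in L^\ell(\bR^d)$,
\begin{equation}\label{meyer}
\int_0^\infty\big(P_r|\nabla P_r\phi|^2,\psi\big)\,dr
\le C\|\phi\|_q^2\|\psi\|_\ell.
\end{equation}
Let $Y$ be a Brownian motion with generator $\lambda\Delta/2$ and $Y_0=0$,
and let $R>0$. The bounded martingale $M^x_s=P_{R-s}\phi(x+Y_s)$ ends at
$\phi(x+Y_R)$, and
\[
\langle M^x\rangle_R=\lambda\int_0^R|\nabla P_{R-s}\phi(x+Y_s)|^2\,ds.
\]
For each $s$, substitute $x-Y_s$ for $x$ and put $r=R-s$. As $P_r$ is
symmetric, we find
\[
E\int_{\bR^d}\langle M^x\rangle_R\,\psi(x+Y_R)\,dx
=\lambda\int_0^R\big(P_r|\nabla P_r\phi|^2,\psi\big)\,dr.
\]
By H\"older's inequality on $\Omega\times\bR^d$ and BDG, the left side is at
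most
\[
C\Big(E\int_{\bR^d}|\phi(x+Y_R)|^q\,dx\Big)^{2/q}\|\psi\|_\ell
=C\|\phi\|_q^2\|\psi\|_\ell.
\]
Letting $R\to\infty$ proves \eqref{meyer}.

\emph{Step 2.} If $\tau/2\le r\le2\tau/3$, then $r/2\le\tau-r\le r$, so the
kernel of $P_{\tau-r}$ is at most $2^{d/2}$ times that of $P_r$. By Jensen's
inequality,
\[
|\nabla P_\tau\phi|^2\le P_{\tau-r}|\nabla P_r\phi|^2
\le2^{d/2}P_r|\nabla P_r\phi|^2.
\]
Averaging over these $r$ with respect to $dr/r$ gives
\begin{equation}\label{average}
|\nabla P_\tau\phi|^2\le C\int_{\tau/2}^\infty
P_r|\nabla P_r\phi|^2\,\frac{dr}r.
\end{equation}
Let $0\le w\in L^\ell(\bR^{1+d})$ and
$w^*(s,x)=\sup_{r>0}r^{-1}\int_0^{2r}w(s+\tau,x)\,d\tau$. The maximal theorem
in the time variable gives $\|w^*\|_\ell\le C\|w\|_\ell$. Using
\eqref{average}, and then \eqref{meyer} with $\psi=w^*(s)$, we obtain
\begin{align*}
\iint\Gamma w\,dx\,dt
&=\int_\bR\int_0^\infty\big(|\nabla P_\tau g(s)|^2,w(s+\tau)\big)
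   \,d\tau\,ds\\
&\le C\int_\bR\int_0^\infty\Big(P_r|\nabla P_rg(s)|^2,\
   \frac1r\int_0^{2r}w(s+\tau)\,d\tau\Big)\,dr\,ds\\
&\le C\int_\bR\|g(s)\|_q^2\,\|w^*(s)\|_\ell\,ds
\ \le\ C\|g\|_q^2\|w\|_\ell.
\end{align*}
Since $w$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{heat}
Let $\theta\ge1$, $U\in\sX^0$ and $Z=\bD U$. If
$\bA U=\frac\lambda2\Delta U-\theta U+f$, then
\[
\nn{Z_x}{0}+\sqrt\theta\,\big(\nn{U}{0}+\nn{Z}{0}\big)
\le C\big(\nn{f}{0}+\sqrt\theta\,\|U(T)\|_{\bL^1_p}\big).
\]
\end{prop}

\begin{proof}
Put $S_t=e^{-\theta t}P_t$. For an elementary $g=(g^0,g^1,\dots,g^m)$ define
\[
\eta(t)=\int_0^tS_{t-s}g^0(s)\,ds+\int_0^tS_{t-s}g^k(s)\,dW^k_s,
\]
where $k$ runs from $1$ to $m$. In every space $H^N_2$ we have
$d\eta=(\frac\lambda2\Delta\eta-\theta\eta+g^0)\,dt+g^k\,dW^k$, and
$\sup_t\|\eta(t)\|_{N,2}$ has moments of all orders. Apply It\^o's formula to
the pairing $(U,\eta)$ between $H_2^{-d}$ and $H_2^d$. The stochastic
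integrals are martingales, by \eqref{Kbound} and H\"older's inequality.
Therefore
\begin{equation}\label{dual}
E\int_0^T\big[(U,g^0)+(Z^k,g^k)\big]\,dt
=E(U(T),\eta(T))+E\int_0^T(f,\eta)\,dt.
\end{equation}

Estimate the stochastic part of $\eta(t,x)$ by BDG at each fixed $(t,x)$, and
the other part by the Cauchy--Schwarz inequality. Minkowski's inequality in
$L^{q/2}$ and the contractivity of $P_t$ then give
\[
\|\eta(t)\|^2_{L^q(\Omega\times\bR^d)}
\le C\int_0^te^{-\theta(t-s)}\|g(s)\|^2_{L^q(\Omega\times\bR^d)}\,ds.
\]
By the inequalities of Young and H\"older in the time variable,
\begin{equation}\label{eta}
\sqrt\theta\,\|\eta\|_{\bH^0_q}+\|\eta(T)\|_{\bL^0_q}\le C\|g\|_{\bH^0_q}.
\end{equation}
As elementary processes are dense in $\bH^0_q$, \eqref{dual} and \eqref{eta}
yield the bounds for $U$ and $Z$.

Now let $g^0=0$. By BDG at each $(t,x)$, and Lemma \ref{LP} for each $\omega$
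and $k$,
\begin{equation}\label{etax}
\|\eta_x\|^q_{\bH^0_q}
\le CE\int_0^T\!\!\int_{\bR^d}
\Big(\int_0^t|\nabla P_{t-s}g(s)|^2\,ds\Big)^{q/2}dx\,dt
\le C\|g\|^q_{\bH^0_q}.
\end{equation}
Replacing $g$ by $g_{x^i}$ replaces $\eta$ by $\eta_{x^i}$, and turns
\eqref{dual} into
\[
E\int_0^T(Z^k_{x^i},g^k)\,dt
=E(U_{x^i}(T),\eta(T))-E\int_0^T(f,\eta_{x^i})\,dt.
\]
The bound for $Z_x$ follows from \eqref{eta} and \eqref{etax}.
\end{proof}

\section{$L^p$ solvability of BSPDEs}

\subsection{Assumptions and solutions}

The hypotheses are those of \cite[Section 5.1]{DQT}. The inequalities in them
hold almost surely, for all $t\in[0,T]$ and $x,y\in\bR^d$.

\begin{ass}[super-parabolicity]\label{A1}
For some $\lambda>0$ and all $z\in\bR^d$,
\[
\big(a^{ij}-\tfrac12\sigma^{ik}\sigma^{jk}\big)(t,x)\,z^iz^j\ge\lambda|z|^2.
\]
\end{ass}

\begin{ass}\label{A2}
For some increasing function $\kappa$ with $\kappa(0+)=0$,
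\[
\sum_{i,j}|a^{ij}(t,x)-a^{ij}(t,y)|
+\sum_{i,k}|\sigma^{ik}(t,x)-\sigma^{ik}(t,y)|\le\kappa(|x-y|).
\]
\end{ass}

\begin{ass}\label{A3}
The coefficients are $\sP\times\mathcal B(\bR^d)$-measurable, and for all
$i,j,k$,
\[
\|a^{ij}(t,\cdot)\|_{B^{|n|+\gamma}}
+\|\sigma^{ik}(t,\cdot)\|_{B^{|n|+\gamma}}\le\Lambda.
\]
\end{ass}

\begin{ass}\label{A4}
For $(u,v)\in H^{n+2}_p\times H^{n+1}_p$, the process
$F(u,v)=F(u,v,t,\cdot)$ is predictable and $H^n_p$-valued, and
$F(0,0)\in\bH^n_p$. There is a continuous decreasing function
$\varrho:(0,\infty)\to[0,\infty)$ such that, for all $\eps>0$ and all such
pairs $(u,v)$ and $(u',v')$,
\begin{align*}
\|F(u,v)-F(u',v')\|_{n,p}
\le{}&\eps\big(\|u-u'\|_{n+2,p}+\|v-v'\|_{n+1,p}\big)\\
&+\varrho(\eps)\big(\|u-u'\|_{n,p}+\|v-v'\|_{n,p}\big).
\end{align*}
\end{ass}

\begin{defn}
A \emph{solution} of \eqref{bspde} is an element $u\in\sH^{n+2}_p$ with
$u(T)=G$ and $\bA u=\cL u+\cM^kv^k+F(u,v)$, where $v=\bD u$.
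\end{defn}

\subsection{Coefficients independent of the space variable}

\begin{prop}\label{const}
Let $a$ and $\sigma$ be predictable and independent of $x$, with entries
bounded by $\Lambda$, and let Assumption \ref{A1} hold. Let $\theta\ge1$,
$u\in\sX^0$ and $v=\bD u$. If $\bA u=\cL u+\cM^kv^k-\theta u+f$, then
\begin{multline}\label{constest}
\nn{u_{xx}}{0}+\nn{v_x}{0}
+\sqrt\theta\,\big(\nn{u}{0}+\nn{u_x}{0}+\nn{v}{0}\big)\\
\le C(d,p,\lambda,\Lambda)
\big(\nn{f}{0}+\sqrt\theta\,\|u(T)\|_{\bL^1_p}\big).
\end{multline}
\end{prop}

\begin{proof}
We may assume that $a$ is symmetric. Pass to a product space carrying a
$d$-dimensional Brownian motion $W'$ independent of $W$, and use the
filtration of $(W,W')$. This changes neither the equation for $u$ nor any of
the norms. Define
\[
\beta=(2a-\sigma\sigma^*-\lambda I)^{1/2},\qquad
X_t=\int_0^t\sigma\,dW+\int_0^t\beta\,dW',\qquad U(t,x)=u(t,x+X_t).
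\]
The symmetric matrix $\beta$ is bounded and predictable, and
$\beta\ge\sqrt\lambda\,I$ by Assumption \ref{A1}.

Let $\phi\in C_c^\infty$ and $\psi(t)=\phi(\cdot-X_t)$, so that
$(U,\phi)=(u,\psi)$. Since $\sigma\sigma^*+\beta^2=2a-\lambda I$, It\^o's
formula in $H^d_2$ gives
\[
d\psi=\big(\cL\psi-\tfrac\lambda2\Delta\psi\big)\,dt-\psi_{x^i}\,dX^i.
\]
By Lemma \ref{hilbert} we may apply the product rule to $(u,\psi)$. The
covariation term is
$-\sigma^{ik}(v^k,\psi_{x^i})\,dt=(\cM^kv^k,\psi)\,dt$. Hence
\begin{align*}
d(u,\psi)
&=\big(-\bA u+\cL u-\tfrac\lambda2\Delta u+\cM^kv^k,\psi\big)\,dt
  +(v^k,\psi)\,dW^k+(u_{x^i},\psi)\,dX^i\\
&=-\big(\tfrac\lambda2\Delta u-\theta u+f,\psi\big)\,dt
  +(v+\sigma^*u_x,\psi)\cdot dW+(\beta u_x,\psi)\cdot dW'.
\end{align*}
The stochastic integrals are martingales by \eqref{Kbound}, and translations
preserve all spatial norms. So $U$ belongs to the space $\sX^0$ built on
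$(W,W')$, with
\[
\bA U=\tfrac\lambda2\Delta U-\theta U+f(t,\cdot+X_t),\qquad
Z:=\bD U=(v+\sigma^*u_x,\ \beta u_x)(t,\cdot+X_t).
\]
Because $\beta^{-1}$ and $\sigma$ are bounded and independent of $x$,
\[
\nn{u_x}{0}+\nn{v}{0}\le C\nn{Z}{0},\qquad
\nn{u_{xx}}{0}+\nn{v_x}{0}\le C\nn{Z_x}{0}.
\]
Now apply Proposition \ref{heat}, with $(W,W')$ in place of $W$.
\end{proof}

\begin{cor}\label{exist}
The map $u\mapsto(\bA u-\lambda\Delta u,\,u(T))$ is an isomorphism of $\sX^n$
onto $\bH^n_p\times\bL^{n+1}_p$. Its inverse has norm at most
$C(T,d,p,\lambda)$.
\end{cor}

\begin{proof}
The map is bounded. Apply Proposition \ref{const} to $e^t(1-\Delta)^{n/2}u$,
with $a=\lambda I$, $\sigma=0$ and $\theta=1$. This shows that the map is
bounded below, so its range is closed by Lemma \ref{hilbert}.

Consider the data $(\xi\one_{(t_1,t_2]}\phi,0)$ and $(0,\xi\phi)$, where
$\phi\in C_c^\infty$ and $\xi$ is bounded and measurable with respect to
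$\sF_{t_1}$ and $\sF_T$, respectively. They span a dense subspace, so it
suffices to show that they lie in the range. In the two cases put
\[
z(t)=\int_t^T\one_{(t_1,t_2]}(s)\,e^{\lambda(s-t)\Delta}\phi\,ds
\qquad\text{and}\qquad z(t)=e^{\lambda(T-t)\Delta}\phi.
\]
Write $M_t=E[\xi\,|\,\sF_t]=E\xi+\int_0^t\mu^k\,dW^k$, where
$\mu\in L^2(\Omega\times[0,T])\subset L^p(\Omega\times[0,T])$. Then $u=Mz$
belongs to $\sX^n$, with $\bD u=\mu z$. It has the required data, since
$M_T=\xi$ and, in the first case, $M_t=\xi$ for $t\ge t_1$.
\end{proof}

\subsection{General coefficients}

The following is \cite[Theorem 5.5]{DQT}.

\begin{thm}\label{main}
Let $p\in(1,2]$ and $n\in\bR$, and let Assumptions \ref{A1}--\ref{A4} hold.
For every $G\in L^p(\Omega,\sF_T;H^{n+1}_p)$, BSPDE \eqref{bspde} has exactly
one solution $u\in\sH^{n+2}_p$, and
\[
\|u\|_{\sH^{n+2}_p}\le C(T,n,\kappa,\varrho,d,p,\lambda,\Lambda)
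\big(\|F(0,0)\|_{\bH^n_p}+\|G\|_{L^p(\Omega,\sF_T;H^{n+1}_p)}\big).
\]
\end{thm}

We first extend Proposition \ref{const} by freezing the coefficients. For
$u\in\sX^n$ set
\[
[u]_\theta=\nn{u}{n+2}+\nn{\bD u}{n+1}
+\sqrt\theta\,\big(\nn{u}{n+1}+\nn{\bD u}{n}\big).
\]

\begin{lem}\label{freeze}
Let Assumptions \ref{A1}--\ref{A3} hold. There are constants $\theta_0\ge1$
and $C_1$, depending only on $n,\kappa,d,p,\lambda,\Lambda$, with the
following property. If $\theta\ge\theta_0$, $u\in\sX^n$, $v=\bD u$ and
\begin{equation}\label{linear}
\bA u=\cL u+\cM^kv^k-\theta u+f,\qquad u(T)=0,
\end{equation}
then $[u]_\theta\le C_1\nn{f}{n}$.
\end{lem}

\begin{proof}
No constant in this proof depends on $\theta\ge1$ or on $y\in\bR^d$.

\emph{Step 1.} Suppose that $u$ and $v$ are supported in a fixed ball
$\{|x-y|\le r\}$, whose radius $r\in(0,1]$ will be chosen below. Let
$J=(1-r^2\Delta)^{n/2}$. This operator is $(1-\Delta)^{n/2}$ conjugated by a
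dilation. So it is an isomorphism $H^{s+n}_p\to H^s_p$ for each $s$, it maps
$\sX^n$ to $\sX^0$, and
\[
\|Jw\|_p=r^{d/p}\|w(y+r\,\cdot)\|_{n,p}.
\]
Fix $\chi\in C_c^\infty(\{|x|<2\})$ equal to $1$ near $\{|x|\le1\}$, and let
$b$ be an entry of $a(t,\cdot)$ or $\sigma(t,\cdot)$. On $\{|x|\le2\}$ the
function $b_r=b(y+r\,\cdot)-b(y)$ is bounded by $\kappa(2r)$. If $n\ne0$,
each derivative and each H\"older or Lipschitz seminorm of $b_r$ that enters
the norm of $B^{|n|+\gamma}$ is bounded by
$\Lambda r^{\min(1,|n|+\gamma)}$. Thus
$\|\chi b_r\|_{B^{|n|+\gamma}}\le\delta(r)$, where $\delta$ depends only on
$n,\kappa,d,\Lambda$ and $\delta(0+)=0$. By (c),
\begin{equation}\label{small}
\|J[(b-b(y))w]\|_p\le C\delta(r)\|Jw\|_p
\end{equation}
for $w\in H^n_p$ supported in $\{|x-y|\le r\}$, with $C$ independent of $r$.

The process $Ju$ satisfies \eqref{linear} with the coefficients $a(t,y)$,
$\sigma(t,y)$ and the free term
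\[
J\big[f+(a^{ij}-a^{ij}(t,y))u_{x^ix^j}
+(\sigma^{ik}-\sigma^{ik}(t,y))v^k_{x^i}\big].
\]
Let $N$ denote the left side of \eqref{constest} for $Ju$. Proposition
\ref{const} and \eqref{small} give $N\le C\nn{Jf}{0}+C\delta(r)N$, with $C$
independent of $r$. Fix $r$ so that $C\delta(r)\le1/2$. By (a), $N$ is
equivalent to $[u]_\theta$, and we conclude that $[u]_\theta\le C\nn{f}{n}$.

\emph{Step 2.} For general $u$, fix $0\ne\zeta\in C_c^\infty(\{|x|<r\})$.
The process $\zeta^yu$ satisfies \eqref{linear} with the free term
\[
f^y=\zeta^yf-a^{ij}\big(\zeta^y_{x^i}u_{x^j}+\zeta^y_{x^j}u_{x^i}
+\zeta^y_{x^ix^j}u\big)-\sigma^{ik}\zeta^y_{x^i}v^k.
\]
Use Step 1, fact (c), and Lemma \ref{local} for $\zeta$ and its derivatives:
\[
[u]_\theta^p\le C\int[\zeta^yu]_\theta^p\,dy
\le C\int\nn{f^y}{n}^p\,dy
\le C\big(\nn{f}{n}+\nn{u}{n+1}+\nn{v}{n}\big)^p.
\]
Since $\nn{u}{n+1}+\nn{v}{n}\le\theta^{-1/2}[u]_\theta$, the last two terms
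are absorbed when $\theta$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $u\in\sX^n$, $v=\bD u$ and $\tau\in[0,1]$ define
\[
\Psi(u)=\lambda\Delta u-\cL u-\cM^kv^k-F(u,v),\qquad
\Phi_\tau(u)=\bA u-\lambda\Delta u+\tau\Psi(u).
\]
By (c) and Assumption \ref{A4}, the map $\Psi:\sX^n\to\bH^n_p$ is Lipschitz,
with a constant $L=L(n,\varrho,d,p,\lambda,\Lambda)$. The set
$\sX_G=\{u\in\sX^n:u(T)=G\}$ is a complete metric space, and the solutions of
\eqref{bspde} are exactly the zeros of $\Phi_1$ in $\sX_G$.

\emph{Step 1.} We prove that, with $C_2$ independent of $\tau$ and $G$,
\begin{equation}\label{stable}
\|u-u'\|_{\sX^n}\le C_2\nn{\Phi_\tau(u)-\Phi_\tau(u')}{n},
\qquad u,u'\in\sX_G.
\end{equation}
The coefficients $\tau a+(1-\tau)\lambda I$ and $\tau\sigma$ satisfy
Assumptions \ref{A1}--\ref{A3} with the same $\lambda,\kappa,\Lambda$,
because $\tau^2\le\tau$ and $\lambda\le\Lambda$. The process
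$w=e^{\theta t}(u-u')$ satisfies \eqref{linear} with these coefficients and
the free term
\[
e^{\theta t}\big(\Phi_\tau(u)-\Phi_\tau(u')\big)
+\tau e^{\theta t}\big(F(u,\bD u)-F(u',\bD u')\big).
\]
For $\theta\ge\theta_0$, Lemma \ref{freeze} and Assumption \ref{A4} give
\[
[w]_\theta\le C_1e^{\theta T}\nn{\Phi_\tau(u)-\Phi_\tau(u')}{n}
+C_1\big(\eps+\varrho(\eps)\theta^{-1/2}\big)[w]_\theta.
\]
Choose first $\eps$ and then $\theta$ so that the last coefficient is at most
$1/2$. This bounds $\nn{u-u'}{n+2}$ and $\nn{\bD(u-u')}{n+1}$. The definition
of $\Phi_\tau$ then bounds $\nn{\bA(u-u')}{n}$, and \eqref{stable} follows.
In particular the solution is unique.

\emph{Step 2.} By Corollary \ref{exist}, $\Phi_0$ maps $\sX_G$ onto
$\bH^n_p$. Suppose that $\Phi_\tau$ does, and let $|\tau'-\tau|\le1/(2C_2L)$.
By \eqref{stable}, for each $f\in\bH^n_p$ the map
\[
u\mapsto\Phi_\tau^{-1}\big(f-(\tau'-\tau)\Psi(u)\big)
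\]
is a contraction of $\sX_G$. Its fixed point satisfies $\Phi_{\tau'}(u)=f$.
After finitely many such steps we find that $\Phi_1$ is onto, so a solution
$u$ exists.

\emph{Step 3.} Let $\bar u\in\sX_G$ satisfy $\Phi_0(\bar u)=0$. Corollary
\ref{exist} gives $\|\bar u\|_{\sX^n}\le C\|G\|_{\bL^{n+1}_p}$. Since
$\Phi_1(\bar u)=\Psi(\bar u)$ and $\Psi(0)=-F(0,0)$, \eqref{stable} yields
\[
\|u-\bar u\|_{\sX^n}\le C_2\nn{\Psi(\bar u)}{n}
\le C_2\big(\nn{F(0,0)}{n}+L\|\bar u\|_{\sX^n}\big).
\]
As $\|u\|_{\sH^{n+2}_p}\le C\|u\|_{\sX^n}$, the theorem is proved.
\end{proof}

\section{Two remarks on the notion of solution}

These remarks are not used above. They show that the martingale property in
Definition \ref{space} gives the solution class of \cite{DQT}, and that it
cannot be dropped.

\begin{rmk}
In \cite[Remarks 3.1 and 4.1]{DQT}, the integrand $v$ also satisfies
\begin{equation}\label{p2}
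E\int_{\bR^d}\Big(\int_0^T|(1-\Delta)^{n/2}v(t,x)|^2\,dt\Big)^{p/2}dx<\infty,
\end{equation}
and the martingale property is deduced from this. Conversely, \eqref{p2}
holds for $v=\bD u$ whenever $u\in\sX^n$. It suffices to take $n=0$. Let
$\xi$ be as in the proof of Lemma \ref{hilbert}, and let $\rho_\eps$ be a
mollifier. Applying BDG to \eqref{ito} with $\phi=\rho_\eps(x-\cdot)$ gives
\[
E\Big(\int_0^T|\rho_\eps*v(t,x)|^2\,dt\Big)^{p/2}
\le CE|\rho_\eps*\xi(x)|^p.
\]
Integration in $x$ and Fatou's lemma yield \eqref{p2}.
\end{rmk}

\begin{rmk}
If local martingales were admitted in \eqref{ito}, uniqueness could fail. Let
$p<3/2$, and let $R$ be the three-dimensional Bessel process driven by $W^1$,
with $R_0=1$. Then $d(1/R)=-R^{-2}\,dW^1$, $E[1/R_T]<1$, and
$\sup_{t\le T}ER_t^{-2p}<\infty$. For $0\ne\phi\in C_c^\infty$, the process
\[
u(t)=\big(1/R_t-E[1/R_T\,|\,\sF_t]\big)\,e^{(T-t)\Delta}\phi
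\]
is nonzero, yet it satisfies $-du=\Delta u\,dt-v^k\,dW^k$ and $u(T)=0$, with
$(u,v)\in\bH^{n+2}_p\times\bH^{n+1}_p$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BBL} R. Ba\~nuelos, K. Bogdan and T. Luks, \emph{Hardy--Stein
identities and square functions for semigroups}, arXiv:1506.09007.

\bibitem{Ben} A. Bensoussan, \emph{Maximum principle and dynamic programming
approaches of the optimal control of partially observed diffusions},
Stochastics 9 (1983), 169--222.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces},
Springer, 1976.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in
Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{DM} K. Du and Q. Meng, \emph{A revisit to $W^n_2$-theory of
super-parabolic backward stochastic partial differential equations in
$\bR^d$}, Stochastic Process. Appl. 120 (2010), 1996--2015.

\bibitem{DQT} K. Du, J. Qiu and S. Tang, \emph{$L^p$ theory for
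super-parabolic backward stochastic partial differential equations in the
whole space}, Appl. Math. Optim. 65 (2012), 175--219. Statement numbers refer
to arXiv:1006.1171.

\bibitem{DTZ} K. Du, S. Tang and Q. Zhang, \emph{$W^{m,p}$-solution
$(p\ge2)$ of linear degenerate backward stochastic partial differential
equations in the whole space}, J. Differential Equations 254 (2013),
2877--2904.

\bibitem{HP} Y. Hu and S. Peng, \emph{Adapted solution of a backward
semilinear stochastic evolution equation}, Stochastic Anal. Appl. 9 (1991),
445--459.

\bibitem{Kr94} N. V. Krylov, \emph{A parabolic Littlewood--Paley inequality
with applications to parabolic equations}, Topol. Methods Nonlinear Anal. 4
(1994), 355--364.

\bibitem{Kr99} N. V. Krylov, \emph{An analytic approach to SPDEs}, in
Stochastic Partial Differential Equations: Six Perspectives, Math. Surveys
Monogr. 64, Amer. Math. Soc., 1999, 185--242.

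\bibitem{LTY} Y. Li, S. Tang and Y. Ye, \emph{Uniform spatial Schauder
estimates for general backward stochastic partial differential equations with
random coefficients}, arXiv:2611.22285.

\bibitem{LvN} Q. L\"u and J. van Neerven, \emph{Backward stochastic evolution
equations in UMD Banach spaces}, arXiv:1812.05290.

\bibitem{MR} C. Marinelli and M. R\"ockner, \emph{On the maximal inequalities
of Burkholder, Davis and Gundy}, Expo. Math. 34 (2016), 1--26.

\bibitem{Meyer} P.-A. Meyer, \emph{D\'emonstration probabiliste de certaines
in\'egalit\'es de Littlewood--Paley}, in S\'eminaire de Probabilit\'es X,
Lecture Notes in Math. 511, Springer, 1976.

\bibitem{NVW} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic maximal
$L^p$-regularity}, Ann. Probab. 40 (2012), 788--812.

\bibitem{PP90} E. Pardoux and S. Peng, \emph{Adapted solution of a backward
stochastic differential equation}, Systems Control Lett. 14 (1990), 55--61.

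\bibitem{PP92} E. Pardoux and S. Peng, \emph{Backward stochastic differential
equations and quasilinear parabolic partial differential equations}, in
Lecture Notes in Control and Inform. Sci. 176, Springer, 1992, 200--217.

\bibitem{Peng} S. Peng, \emph{Stochastic Hamilton--Jacobi--Bellman
equations}, SIAM J. Control Optim. 30 (1992), 284--304.

\bibitem{Tang} S. Tang, \emph{Semi-linear systems of backward stochastic
partial differential equations in $\bR^n$}, Chinese Ann. Math. Ser. B 26
(2005), 437--456.

\bibitem{Tr83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser,
1983.

\bibitem{Tr92} H. Triebel, \emph{Theory of Function Spaces II},
Birkh\"auser, 1992.

\bibitem{Zhou} X. Zhou, \emph{A duality analysis on stochastic partial
differential equations}, J. Funct. Anal. 103 (1992), 275--293.

\end{thebibliography}

\end{document}
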